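# Global behavior of the Rikitake system under parameter switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danca and Codreanu found numerically that periodic or random switching of the control parameter generates the attractors of the Rikitake dynamo. They also observed a large transient attached to its invariant axis. We give a global theory of both phenomena.

For any finite set of positive parameter values and any switching rate, randomly switched trajectories starting off the axis almost surely do not escape, and their histograms have exponential tails. With exponential switching times, finitely many synthesized attractors capture them all. Random switching reproduces a given attractor for all time if the parameter set is narrow. If the set is wide, there is a single synthesized attractor and it is unbounded, however fast the switching. Periodic switching works for every set, and reproduces a renormalized Rikitake system to fourth order in the period. For a constant parameter, every solution either returns infinitely often to a fixed compact set or belongs to a null set of solutions escaping along the axis.

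## 1 Introduction

The Earth's magnetic field reverses at irregular intervals. Rikitake [2] proposed two coupled disk dynamos as a simple model of this behavior. In dimensionless form [3] the equations are

$$\dot x=-ax+yz,\qquad \dot y=-ay+(z-p)x,\qquad \dot z=1-xy,\tag{1}$$

where $x,y$ are currents, $z$ is an angular velocity, and $a,p>0$.

The system is symmetric under $(x,y,z)\mapsto(-x,-y,z)$. Its divergence is $-2a$, and its two equilibria are not hyperbolic. The $z$-axis is invariant, with $\dot z=1$ on it, so there is no bounded absorbing set. Barge [4] studied a noncompact invariant surface of (1), and Llibre and Messias [5] described the flow at infinity. We know of no result that controls all large solutions.

Danca and Codreanu [1] applied to (1) the *synthesis algorithm* (SA), which switches $p$ among finitely many values. Their simulations indicate that periodic and random rules both reproduce the attractor of the averaged parameter. They also found a long-lived "transient attractor", and proposed its rigorous study.

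The available theory does not settle these questions.

- For periodic rules, averaging gives an error of first order in the step on finite time intervals, and the persistence of bounded trapping regions [6, 7].
- For random rules, [8] estimates how long trajectories stay near an attractor of the averaged system.
- Bracket conditions give invariant densities [9, 10] and, on compact state spaces, finitely many ergodic measures [11, 12]. They apply to switched Lorenz systems [13], which have an absorbing set.
- Stationary measures are known for some partially damped systems [14, 15, 16], where noise or forcing moves the state away from the undamped directions. In (1), switching leaves the axis invariant and the forcing pushes along it.

This paper therefore has two directions. First we describe all large transients of (1), by means of an exact identity, (8) below. We then use this description to determine the long-time behavior of the random SA from every initial point off the axis, for all $a$, all parameter sets and all switching rates. No hyperbolicity or trapping region is assumed.

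Section 2 describes the algorithm and states the results on synthesis. Section 3 treats the transient and contains the proofs. Section 4 concludes.

## 2 Synthesis algorithm

Let $\mathcal P_N=\{p_1<\dots<p_N\}\subset(0,\infty)$, with $N\ge2$. A *signal* is a measurable function $p(t)$ with values in $[p_1,p_N]$. Write $X=(x,y,z)$, and let $F_p$ be the right-hand side of (1). The switched system is

$$\dot X=F_{p^*}(X)-(p(t)-p^*)\,b(X),\qquad b=(0,x,0).\tag{2}$$

We study its exact solutions. The complement $M$ of the $z$-axis is invariant for every signal.

The *periodic SA* uses a $T$-periodic signal with mean $p^*$. The *random SA* draws $p_i$ with probability $\alpha_i>0$, independently at time $0$ and at each tick of a clock. In this case $p^*=\sum\alpha_ip_i$. We consider two clocks:

- the *fixed-step clock*, used in [1], ticks at the multiples of $h$;
- the *Poisson clock* has independent exponential gaps with mean $h$.

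**Definition 1.** An *attractor* of $F_{p^*}$ is a nonempty compact asymptotically stable invariant set. The *histograms* of a trajectory are the measures $t^{-1}\int_0^t\delta_{X(s)}\,ds$. A *limit histogram* is a weak limit point of these as $t\to\infty$.

The main result says that the random SA always synthesizes something.

**Theorem 2.** *Let $a,\mathcal P_N,\alpha_i,h$ be arbitrary, and let $X(0)\in M$.*

*(i) For either clock there are $\eta,C>0$, independent of $X(0)$, such that almost surely*

$$\limsup_{t\to\infty}\frac1t\int_0^te^{\eta|X(s)|}ds\le C,\qquad \limsup_{t\to\infty}\frac{|X(t)|}{\log t}\le C.$$

*Almost surely the histograms are tight in $M$, and every limit histogram $\nu$ satisfies*

$$\Big|\int F_{p^*}\cdot\nabla f\,d\nu\Big|\le C_f\,h\qquad(f\in C_c^\infty(\mathbb R^3)),\tag{3}$$

*with $C_f$ independent of $h$.*

*(ii) For the Poisson clock there are finitely many absolutely continuous probability measures $\nu_1,\dots,\nu_k$ on $M$, independent of $X(0)$, whose supports $A_1^*,\dots,A_k^*$ in $M$ are disjoint. Almost surely there is a $j$ such that $X(t)\in A_j^*$ for all large $t$ and the histograms converge to $\nu_j$.*

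We call the $A_j^*$ the *synthesized attractors*. Their relation to the averaged system depends on the width of $\mathcal P_N$.

**Theorem 3.** *(i) Narrow sets. Let $A$ be an attractor of $F_{p^*}$, let $W$ be a neighborhood of $A$, and let $Q$ be a compact subset of its basin. There is $\delta>0$ such that, if $\mathcal P_N\subset[p^*-\delta,p^*+\delta]$, every switched trajectory from $Q$ eventually stays in $W$. As $h\to0$, the limit histograms of the random SA accumulate only on invariant measures of $F_{p^*}$ carried by $A$.*

*(ii) Wide sets. There is $P=P(a,p_1)$ such that the following hold whenever $p_N\ge P$, for all weights $\alpha_i$ and all $X(0)\in M$.*

- *For the Poisson clock and every $h$, we have $k=1$, and $A_1^*$ is symmetric and unbounded. Almost surely $\limsup z(t)=\infty$ and $x(t)$ changes sign infinitely often.*
- *For the fixed-step clock and every $Z$, there is $h_0$ such that $\limsup|X(t)|\ge Z$ almost surely whenever $h<h_0$.*

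Any $p^*>0$ is the mean of a wide set with suitable weights. For such a set, fast random switching eventually leaves every attractor of the averaged system. This is compatible with simulations, since the exit times can be very long [8]. The periodic rule has no such defect.

**Theorem 4.** *For any $\mathcal P_N$, consider a $T$-periodic signal with mean $p^*$. Let $q$ be the zero-mean primitive of $p-p^*$, and put $\kappa=1-T^{-1}\int_0^Tq^2$. On any fixed ball and for small $T$, a $T$-periodic change of variables $X=\Phi_t(Y)=Y+O(T)$ turns (2) into*

$$\dot Y=\bar F(Y)+O(T^4),\qquad \bar F=\big(-ax+yz,\ -ay+(\kappa z-p^*)x,\ 1-xy\big).$$

*Up to a linear scaling of variables and time, $\bar F$ is the Rikitake field with parameters $a\kappa^{-1/4}$ and $p^*\kappa^{-3/4}$.*

*For $A,W,Q$ as in Theorem 3(i) and small $T$, trajectories from $Q$ eventually stay in $W$. If $A$ is a hyperbolic stable cycle and $A_T$ is its continuation for $\bar F$, then $\limsup_{t\to\infty}\operatorname{dist}(\Phi_t^{-1}X(t),A_T)=O(T^4)$.*

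## 3 Finding the Rikitake attractors

Below, $c$ and $C$ are positive constants that may change from line to line. Put

$$r=\sqrt{x^2+y^2},\qquad R=\sqrt{x^2+z^2},\qquad \rho=\sqrt{x^2+\varepsilon y^2+(1+\varepsilon)z^2},$$

where $\varepsilon=\min(1,a^2/p_N^2)$. Then $\rho$ is comparable to $|X|$, and $|z|\le R\le\rho\le(r^2+2z^2)^{1/2}$. For every signal,

$$(\rho^2)^{\cdot}=-2a(x^2+\varepsilon y^2)-2\varepsilon pxy+2(1+\varepsilon)z.$$

Since $|2\varepsilon pxy|\le a(x^2+\varepsilon y^2)$, we obtain the first of the relations

$$-2a\rho-2\le\dot\rho\le2-\frac{a\varepsilon r^2}{2\rho},\qquad \dot R=\frac{z-ax^2}{R}\le1.\tag{4}$$

The second follows directly from (1). In particular, solutions exist for all $t\ge0$.

With $x+iy=re^{i\varphi}$,

$$\dot\varphi=z\cos2\varphi-p\cos^2\varphi,\qquad (\log r)^{\cdot}=-a+(z-p/2)\sin2\varphi.\tag{5}$$

Let $g=\operatorname{sgn}(z)\sin2\varphi$. Then $\dot g\ge2|z|(1-g^2)-2p_N$. Hence, as long as $|z|\ge6a+4p_N$,

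$$\dot g\ge|z|\ \text{ if }|g|\le\tfrac12,\qquad \pm(\log r)^{\cdot}\ge|z|/3\ \text{ if }\pm g\ge\tfrac12.\tag{6}$$

Thus at large $|z|$ a solution passes through at most three phases, in this order: contraction ($g<-\frac12$), a short transition, and expansion ($g\ge\frac12$).

### 3.1 The transient attractor

We first show that large solutions lose energy quickly unless they are close to the axis. Put $\theta(n)=30n^{-1}\log n$.

**Lemma 5.** *Fix $r_*\in(0,1)$. For all large $n$, every signal, and every solution with $\rho(0)=n$:*

*(a) the inequalities $r_*\le r\le|z|$ cannot hold throughout $[0,\theta(n)/2]$;*

*(b) if $r\ge r_*$ on $[0,\theta(n)]$, then $\rho(\theta(n))\le n-c$.*

*Proof.* By (4), $\rho=n+O(\log n)$ on $[0,\theta(n)]$. If $r_*\le r\le|z|$, then $|z|\ge n/2$ and $r\le2n$. By (6), the three phases together last at most $\frac2n\big(1+6\log(2n/r_*)\big)$, which is less than $\theta(n)/2$. This proves (a).

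In (b), part (a) gives a time in $[0,\theta(n)/2]$ at which $r>|z|$, hence $r\ge n/2$. Since $|\dot X|\le Cn^2$, we have $r\ge n/4$ for a further time $c/n$. So $\int r^2/\rho\,dt\ge c$, and (4) gives the claim. ∎

The next lemma is the key step. With a constant parameter, a large solution that has left the axis cannot come back to it.

**Lemma 6.** *There are $r_*\in(0,1)$ and $n_0$ with the following property. Suppose that on $[t_0,t_1]$ the signal is constant and $\rho\ge n_0$. If $r\le r_*$ at $t_0$ and at $t_1$, then $r\le r_*$ on all of $[t_0,t_1]$.*

*Proof.* Suppose not. After shrinking the interval, $r=r_*$ at its ends and $r>r_*$ inside.

At a critical point of $r$ with $r\le|z|$, equation (5) gives $g=a/|z-p/2|$. By (6),

$$(\log r)^{\cdot\cdot}\ge|z|\,|z-p/2|-O(|z|)>0.$$

So $r>|z|$ at the maximum of $r$. Let $t_2$ be the last time with $r=|z|$, put $n=\rho(t_2)$, and let $s=\pm1$ be the sign of $z$ on $[t_2,t_1]$. Lemma 5(a) gives $t_1-t_2\le1$.

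Define

$$d_\pm=R\mp z\in[0,2R],\qquad \Gamma_\pm=\pm(x^2-y^2)-2p\,d_\pm.\tag{7}$$

We have $(x^2-y^2)^{\cdot}=-2a(x^2-y^2)+2pxy$ and $x^2=d_\pm(2R-d_\pm)$. Together with the formula for $\dot R$ in (4), these give

$$\dot\Gamma_\pm+2a\Gamma_\pm=\frac{2p}{R}\big(\pm d_\pm-a\,d_\pm^2\big).\tag{8}$$

This holds apart from the isolated times at which $R=0$.

The right side of (8) is at most $4p$, and $\Gamma_\pm(t_0)\le r_*^2$. So both $\Gamma_+$ and $\Gamma_-$ are bounded above on $[t_0,t_1]$, and therefore $|x^2-y^2|\le4pR+C$. For large $n_0$ it follows that $R\ge\rho/2$ on $[t_0,t_1]$. Since $r(t_2)^2\ge n^2/3$, it also follows that $x(t_2)^2\ge n^2/7$.

As $|\dot X|\le Cn^2$, we have $|x|\ge n/3$ on an interval $[t_2,t_2+c/n]\subset[t_2,t_1]$. Using $d_s\ge R-|z|\ge x^2/(2R)$, we obtain

$$\int_{t_2}^{t_1}\frac{d_s^2}{R}\,dt\ge c_0>0,$$

where $c_0$ does not depend on $r_*$.

Now integrate (8) from $t_0$, using $\pm d-ad^2\le\frac1{2a}-\frac a2d^2$:

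$$\Gamma_s(t_1)\le r_*^2+\frac{p}{a^2n_0}-ap\,e^{-2a}c_0.$$

On the other hand, $d_s(t_1)=R-|z|\le x^2/R\le2/n_0$. Thus $\Gamma_s(t_1)\ge-r_*^2-4p/n_0$. The two bounds are incompatible if we first choose $4r_*^2<ap_1e^{-2a}c_0$ and then take $n_0$ large. ∎

Fix $r_*$ and $n_0$ so that both lemmas apply. In the next theorem the parameter is constant, and the constants are those for $p_1=p_N=p$.

**Theorem 7.** *Let $a,p>0$.*

*(i) On any time interval on which $\rho>n_0$, the times with $r\le r_*$ form a single interval, possibly empty, on which $\frac12\le\dot z\le\frac32$. Each remaining piece lasts at most $C\log^2n$, where $n$ is the value of $\rho$ at its start.*

*(ii) Every solution either visits the compact set $\mathcal K=\{\rho\le n_0,\ r\ge r_*\}$ at arbitrarily large times, or it escapes. Escape means that $z(t)/t\to1$ and $r(t)\le e^{-t^2/7}$ for large $t$.*

*(iii) The escaping initial points form a Lebesgue null set.*

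*Proof.* (i) The first statement follows from Lemma 6. For the second, iterate Lemma 5(b). The successive values of $\rho$ lie in $[n_0,n]$ and decrease by at least $c$ each time. So the total duration is at most $C+C\int_{n_0}^n\theta(u)\,du\le C\log^2n$.

(ii) Suppose that the solution eventually avoids $\mathcal K$. By (i), $r\le r_*$ at arbitrarily large times. A late interval with $r>r_*$ between two such times would have $\rho\ge n_0$, contrary to Lemma 6. So eventually $r\le r_*$, and $z\to\infty$.

By (6), $g<-\frac12$ for all large $t$, since otherwise $r$ would grow without bound. Hence $(\log r)^\cdot\le-z/3$. This gives $r\to0$, then $\dot z\to1$, and then the stated decay.

(iii) Consider the points with $|X(0)|\le m$ and $r(t)\le e^{-t^2/7}$ for all $t\ge m$. Their image at time $t$ has volume at most $C(m+t)e^{-2t^2/7}$. The flow multiplies volumes by $e^{-2at}$, so letting $t\to\infty$ shows that this set is null. Take the union over $m\in\mathbb N$. ∎

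**Remark 8.** Solutions starting close to the axis follow it as far as we please, and almost all of them return. So there are transients of every height. Each consists of a slow climb along the axis and a much faster descent, in qualitative agreement with [1]. A second climb requires a return to the fixed ellipsoid $\rho\le n_0$.

### 3.2 Attractors synthesis

A switch can undo the mechanism of Lemma 6. It can also release a solution that is contracting toward the axis, and we show that this second effect prevails. Constants may now depend on $h$, on the weights and on $\gamma=\min_{i\ne j}|p_i-p_j|$.

Put $J=2z\cos2\varphi$. Call $p_i$ *releasing* at a given state if $|J-p_i|\ge\gamma/2$. At every state, at most one value fails to be releasing.

**Lemma 9.** *Let $\rho(0)=n$ be large. Suppose that $r\le1$ on $[0,h]$, and that the signal on $[0,h]$ is constant and releasing at time $0$. Then $g(h)\ge\frac12$.*

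*Proof.* Here $n/2\le|z|\le2n$ and $|\dot z|\le\frac32$. From (5),

$$\dot J=-2|z|g\,(J-p)+J\big(\dot z/z+pg\operatorname{sgn}z\big).$$

If $|J-p|\ge\gamma/2$, then $|J|\le C|J-p|$. So while $g\le-\frac12$, the quantity $|J-p|$ grows at an exponential rate of at least $|z|-C\ge n/3$. Since $|J|\le4n$, we must have $g>-\frac12$ before time $h/2$. Now apply (6). ∎

For both clocks, $(X,p)$ is a Markov chain when observed at multiples of $h$. For every $\tau\ge3h$ and from every state, each of the following events has probability at least some $c(\tau)>0$:

- **(E1)** the current value is held until time $\tau$;
- **(E2)** the current value is held until a tick in $[h,2h]$, at which a releasing value is drawn and then held until time $\tau$.

Let $\ell=\max(0,-\log r)$. By (5), $|\dot\ell|\le\rho+a+p_N/2$. In particular, $|\dot\ell|\le2n$ on any fixed time interval if $\rho(0)=n$ is large.

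**Lemma 10.** *For every $L>0$ there are $\tau\in h\mathbb N$ and $c>0$ with the following property. For every $K>0$ and all sufficiently large $n$,*

$$\rho(0)=n,\quad \ell(0)\le Ln\quad\Longrightarrow\quad\mathbb P\big(\rho(\tau)\le n-K\big)\ge c.$$

*Proof.* Take $\tau>6L+40h$. Call a solution *slow* if $\rho(\tau)>n-K$. Since $\dot\rho\le2$, a slow solution has $\rho=n+O(K+\tau)$ on $[0,\tau]$. By Lemma 5(b), for large $n$ it must reach $r\le r_*$ in every subinterval of length $h$.

If the solution on (E1) is not slow, we are done. If it is slow, Lemma 6 shows that it has $r\le r_*$ on $[h,\tau-h]$. Consequently, on (E2) we have $r(t_0)\le r_*$ at the tick $t_0\in[h,2h]$.

Suppose that a solution on (E2) were slow. Lemma 6, applied from $t_0$, would give $r\le r_*$ on $[t_0,\tau-h]$. By Lemma 9 and (6), $g\ge\frac12$ on $[3h,\tau-h]$, and so

$$\ell(\tau-h)\le Ln+6hn-(\tau-4h)n/6<0.$$

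This is impossible. Hence the required loss occurs on (E2). ∎

We now build a Lyapunov function that is large both at infinity and near the axis. Balancing a bounded gain against an occasional large loss is an idea also used in [16]. Steps of state-dependent length are as in [17].

**Proposition 11.** *Let $H=(1+\rho^2+42\ell)^{1/2}$. There are $\eta>0$ and a continuous function $V\ge e^{\eta H}$ on $M$ such that $(\log V)^\cdot\le C$ along every switched solution, and*

$$\mathbb E\,V(X(t))\le Ce^{-ct}V(X(0))+C.\tag{9}$$

*Proof.* Put $\chi=42\ell/H^2=1-(1+\rho^2)/H^2$, which vanishes for $r\ge1$. Everywhere, $\dot H\le C(1+\rho)/H$.

For $r<1$ we have $\frac12\le\dot z\le\frac32$, and both $|\dot\ell|$ and $|(\rho^2)^\cdot|$ are $O(1+\rho)$. Hence $|\dot\chi|\le C(1+\rho)/H^2$, and

$$|\dot H|\le C,\qquad (z\chi)^\cdot\ge\frac12-C_1\frac{1+\rho^2}{H^2}\qquad(r<1).\tag{10}$$

Also, $|(z\chi)^\cdot|\le C$ everywhere. Define

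$$\Psi=\Lambda H-z\chi,\qquad \Lambda=\max(2,4C_1).$$

Then $\Psi\ge H$ and $\dot\Psi\le C$.

We show that, outside a compact subset of $M$, $\Psi$ decreases in the mean over a suitable step. Write $n=\rho(0)$ and $H_0=H(0)$. Put $C_2=3h/c(3h)$, choose $\tau_1\in h\mathbb N$ with $\tau_1\ge100C_2$, and set $L=2\tau_1$.

*Case 1: $n$ is large and $\ell(0)>Ln$.* Use the step $\tau_1$. Throughout it, $r<1$ and $|z|\ge n/2$. Let $t_g$ be the first time with $g\ge\frac12$, capped at $\tau_1$. Apply (E2) and Lemma 9 on successive intervals of length $3h$. This gives $\mathbb E\,t_g\le C_2$. By (6),

$$\mathbb E[\ell(\tau_1)-\ell(0)]\le\mathbb E\big[2nt_g-(\tau_1-t_g)n/6\big]\le-n\tau_1/7.$$

Meanwhile $\rho^2$ increases by at most $5n\tau_1$. Therefore $\mathbb E\,H(\tau_1)^2\le H_0^2-n\tau_1$, and Jensen's inequality gives $\mathbb E\,H(\tau_1)\le H_0-n\tau_1/(2H_0)$. During the step, $(1+\rho^2)/H^2\le2n/H_0$. So (10) yields

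$$\mathbb E\,\Delta\Psi\le-\frac{\Lambda n\tau_1}{2H_0}-\frac{\tau_1}2+\frac{2C_1n\tau_1}{H_0}\le-\frac{\tau_1}2.$$

The increment $\Delta\Psi$ is bounded in this case.

*Case 2: $n$ is large and $\ell(0)\le Ln$.* Use the step $\tau_2$ given by Lemma 10. On the event of that lemma,

$$H(\tau_2)^2\le1+(n-K)^2+42(L+2\tau_2)n.$$

For $n\ge2K$ this gives $H(\tau_2)\le H_0-K+C$, and hence $\Delta\Psi\le-\Lambda K+C$, with $C$ independent of $K$. The probability of this event is bounded below independently of $K$, and $\Delta\Psi\le C$ always. Fix $K$ so large that $\Delta\Psi$, truncated below at $-\Lambda K$, has mean at most $-1$. Then fix $n_1$ such that Cases 1 and 2 apply for $n\ge n_1$.

*Case 3: $n<n_1$ and $H_0$ is large.* Use the step $h$. Throughout it, $r<1$ and $(1+\rho)/H$ is as small as we wish. By (10) and the bound on $\dot H$, we have $\dot\Psi\le-\frac14$.

On the remaining compact set, also use the step $h$. Put $V=e^{\eta\Psi}$ with $\eta$ small. Apply $e^u\le1+u+u^2$, valid for $|u|\le1$, to the truncated increments. This gives $\beta<1$ such that

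$$\mathbb E\,V(X(\tau))\le\beta V(X(0))+C,$$

where $\tau\in\{h,\tau_1,\tau_2\}$ is the step assigned to $X(0)$.

Finally, perform these steps in succession. Let $\bar\tau$ be the longest step, and let $t(m)$ be the first step endpoint that is at least $mh$. Choose $c>0$ with $\beta e^{c\bar\tau}\le1$, and put

$$u_m=\mathbb E\big[e^{c(t(m)-mh)}V(X(t(m)))\big].$$

Treating the events $t(m)>mh$ and $t(m)=mh$ separately gives $u_{m+1}\le e^{-ch}u_m+C$. For $t\ge\bar\tau$, take $m=\lfloor(t-\bar\tau)/h\rfloor$. Then $0\le t-t(m)\le\bar\tau+h$, and (9) follows from $(\log V)^\cdot\le C$. The same bound covers $t<\bar\tau$. ∎

**Proof of Theorem 2(i).** By (9), choose $\tau\in h\mathbb N$ with $\mathbb E\,V(X(\tau))\le V(X(0))/4+C$. Put $W_m=V(X(m\tau))^{1/2}$. Then $\sup_m\mathbb E\,W_m^2<\infty$, and the conditional mean of $W_{m+1}$ is at most $W_m/2+C$. The strong law for martingale differences gives

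$$\limsup_{n\to\infty}\frac1n\sum_{m<n}W_m\le C\quad\text{a.s.}\tag{11}$$

The Borel–Cantelli lemma gives $W_m\le m$ for all large $m$. Since $(\log V)^\cdot\le C$, both bounds extend to intermediate times. The sublevel sets of $H$ are compact in $M$, and $H\ge c|X|$. This proves tightness and the two growth estimates, after decreasing $\eta$.

For (3), let $\psi=b\cdot\nabla f$. By (2),

$$\int_0^tF_{p^*}\cdot\nabla f\,ds=\int_0^t(p-p^*)\psi\,ds+O(1).$$

Let $s_m$ be the ticks and $\Delta_m=s_{m+1}-s_m$. The derivative of $\psi(X(s))$ is bounded independently of $h$. So the $m$-th gap contributes

$$(p(s_m)-p^*)\,\psi(X(s_m))\,\Delta_m+O(\Delta_m^2).$$

The leading terms are martingale differences of bounded variance, so their sum up to time $t$ is $o(t)$. Also $\sum\Delta_m^2\le(2h+o(1))t$. Dividing by $t$ proves (3), simultaneously for all $f$ by taking a countable dense family. ∎

**Proof of Theorem 2(ii).** The pair $(X,p)$ is a Feller process on $E=M\times\mathcal P_N$. Let $P_t$ be its semigroup.

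*Step 1: local smoothing.* We use the method of varying the switching times from [9, 10]. For every $p$,

$$G:=[F_p,b]=(-xz,\ yz,\ x^2).$$

The fields $b$ and $G$ annihilate $R^2$ and are independent where $x\ne0$. Moreover,

$$[F_p,G](R^2)=-G(2z-2ax^2)=-2x^2(1+2az).$$

So $b$, $G$ and $[F_p,G]$ are independent on $U=\{x(1+2az)\ne0\}$.

Every solution in $M$ with constant parameter meets $U$ at some time in $(0,1)$. Otherwise analyticity gives $x\equiv0$ or $z\equiv-1/(2a)$. The first forces $\dot z=1$ and $y\equiv0$. The second forces $xy\equiv1$, whereas $(xy)^\cdot=-2axy+(z-p)x^2+zy^2<0$.

Fix $e=(\xi,p_i)\in E$, an index $j\ne i$, and such a time $s$ for the $p_i$-solution from $\xi$. Switch $p_i\to p_j\to p_i\to p_j$ at times $(s_1,s_2,s_3)=(s-\delta,s,s+\delta)$. The derivative of $X(1)$ with respect to each switching time is a nonzero multiple of $b$, transported by the flow from that time. Transported instead to time $s$, the three vectors are

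$$b-\delta G+\tfrac{\delta^2}2[F_{p_j},G]+O(\delta^3),\qquad b,\qquad b+\delta G+\tfrac{\delta^2}2[F_{p_i},G]+O(\delta^3).$$

They span the same space as $b$, $G+O(\delta)$ and $[F_{(p_i+p_j)/2},G]+O(\delta)$. So they are independent for small $\delta$.

The three switching times have a positive joint density. By the inverse function theorem, with $\xi$ as a parameter, there are an open neighborhood $O_e$ of $e$ and a nonzero absolutely continuous measure $m_e$ such that

$$P_1(e',\cdot)\ge m_e\qquad(e'\in O_e).\tag{12}$$

*Step 2: finiteness.* By (9) and the Krylov–Bogolyubov argument, invariant probabilities exist, and each satisfies $\mu(V)\le C$. All of them therefore charge one compact set, which is covered by finitely many sets $O_e$.

If $\mu(O_e)>0$, then $m_e\ll\mu$ by (12). Distinct ergodic measures are mutually singular, so they cannot charge the same $O_e$. Hence there are finitely many of them, $\mu_1,\dots,\mu_k$, and their supports are disjoint.

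By (12), each $\mu_j$ has a nonzero absolutely continuous part. That part is invariant, because signals act by diffeomorphisms. By ergodicity it equals $\mu_j$.

Any piecewise constant $\mathcal P_N$-valued signal on a bounded interval is approximated with positive probability. Hence $\operatorname{supp}\mu_j=A_j^*\times\mathcal P_N$, where $A_j^*$ is closed in $M$ and forward invariant under all such signals. Let $\nu_j$ be the marginal of $\mu_j$ on $M$.

*Step 3: convergence from every point.* Let $\mathcal G$ be the shift-invariant event that, for some $j$, the trajectory eventually stays in $A_j^*$ and its histograms converge to $\nu_j$. Put $u(e)=\mathbb P_e(\mathcal G)$. By the ergodic theorem, $u=1$ almost everywhere for each $\mu_j$.

From any $e$, the time-averaged laws have a limit point, which is a mixture of the $\mu_j$. So with positive probability the process reaches some $O_{e'}$ with $\mu_j(O_{e'})>0$. Since $m_{e'}\ll\mu_j$, (12) gives $u(e)>0$.

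Applying (12) again, $u\ge m_e(u)>0$ on $O_e$. Thus $u$ is bounded away from zero on compact sets. By (11), the process visits a fixed compact set at infinitely many times $m\tau$. Along these times $u$ converges to $\mathbf 1_{\mathcal G}$, by Lévy's zero–one law. Hence $\mathcal G$ has probability one. ∎

For wide sets we need to steer solutions by choosing the signal.

**Lemma 12.** *There is $P(a,p_1)$ such that the following holds for $p_N\ge P$. Any two points that do not escape under the constant parameter $p_1$ can be steered to a common point, from which some signal gives $z\to\infty$.*

*Proof.* For a constant $p$, the function $S_p=y^2+(z-p)^2$ satisfies $\dot S_p=-2ay^2+2(z-p)$.

*Reaching $z>p_1$.* Suppose that a $p_1$-solution had $z\le p_1$ forever. Then $S_{p_1}$ would be nonincreasing, so $y,z$ and then $x$ would be bounded. By LaSalle's principle, the limit set would lie in $\{y=0,\ z=p_1\}$. This is impossible, since $\dot z=1$ there.

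Now use Theorem 7 with $p=p_1$, and the compactness of $\mathcal K$. Every non-escaping point reaches a state with $|X|\le B$ and $z=z_0\ge p_1+\delta$, where $B$ and $\delta>0$ depend only on $a,p_1$.

*Reaching $y=0$.* Apply $p_N$ for a time of at most $2\pi/p_1$. By (4), $R\le R_0:=B+2\pi/p_1$. For $p_N\ge R_0+p_1$, the function $S_{p_N}$ is nonincreasing, and hence

$$z\ge z_0-\frac{B^2}{2(p_N-z_0)}\ge p_1$$

if $p_N$ is large enough. Therefore $\dot\varphi=-(p_N-z)\cos^2\varphi-z\sin^2\varphi\le-p_1$. So we reach a state with $y=0$, $0<x\le R_0$ and $p_1\le z\le R_0$.

Next apply the signal $p(t)=z(t)$. It keeps $y=0$ and gives $\dot z=1$, $\dot x=-ax$. Stop at a level $z=Z\ge\max(4,p_1+2,R_0)$, depending only on $a,p_1$, that is high enough to ensure $x\le1$. We require $P\ge2Z+1$.

*Merging.* Let $m(z)$ be 1-Lipschitz, with $m(Z)=Z$ and $Z-1\le m\le Z$. Put $v(z)=m(z)/z-1\in(-1,0]$. The relation $y=v(z)x$ is preserved by the signal

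$$p=m\,(2-m/z)-v'(z)\,(1-vx^2).$$

Along the resulting solution, $\dot z=1+|v|x^2\ge1$ and

$$\frac{d\log x}{dz}=\frac{m-z-a}{1+|v|x^2}\le-\frac a2.$$

Since $x\le1$ and $|v'|\le2/z\le\frac12$, the signal lies in $[Z-2,2Z+1]\subset[p_1,p_N]$. Moreover $x\le e^{-a(z-Z)/2}$. Hence, uniformly in $m$,

$$\log x(z)=\log x(Z)+\int_Z^z(m(\zeta)-\zeta-a)\,d\zeta+O(1).\tag{13}$$

Of the two given solutions, steer the one with the smaller $x(Z)$ by $m\equiv Z$. Steer the other by $m=Z-\min(1,\ z-Z,\ Z+\lambda-z)$ on $[Z,Z+\lambda]$.

At $z=Z+\lambda$, the second value of $\log x$ minus the first is continuous in $\lambda$. It is nonnegative at $\lambda=0$, and tends to $-\infty$ by (13). So it vanishes for some $\lambda$. Both solutions then reach the same point, because both have $m=Z$ there. Continuing with $m\equiv Z$ gives $z\to\infty$. ∎

**Proof of Theorem 3.** (i) By the converse Lyapunov theorem [18], the basin of $A$ carries a smooth proper nonnegative function that vanishes exactly on $A$ and has negative derivative along $F_{p^*}$ off $A$. Choose one sublevel set inside $W$ and a larger one containing $Q$. On the compact shell between them, the derivative stays negative along every $F_p$ with $|p-p^*|\le\delta$, if $\delta$ is small. So trajectories from $Q$ enter the smaller sublevel set and remain there.

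By (3), any accumulation point of limit histograms as $h\to0$ annihilates $F_{p^*}\cdot\nabla f$ for all $f$. It is therefore invariant. Since it is carried by the basin, it is carried by $A$.

(ii) The parameter enters (1) linearly. So on bounded time intervals, solutions depend continuously on the initial point and on the signal in the weak-* topology. Every signal is a weak-* limit of signals with values in $\{p_1,p_N\}$ that are constant on steps of length $h\to0$.

For the Poisson clock, it follows that each $A_j^*$ is forward invariant under all signals. It has positive volume, so by Theorem 7(iii) it contains a point that does not escape under $p_1$. By Lemma 12, any two of the $A_j^*$ intersect, and $z$ is unbounded above on each. Thus $k=1$.

Uniqueness makes $\nu_1$ symmetric. By Theorem 2(ii), every open set of positive $\nu_1$-measure is visited at arbitrarily large times. The sets $\{z>Z\}$, $\{x>0\}$ and $\{x<0\}$ all have positive measure, which proves the first claim.

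For the fixed-step clock, every point of the ball $|X|\le Z$ can be steered out of it. For escaping points use $p_1$, and for the others use Lemma 12. By compactness, finitely many signals on a bounded time interval suffice. For $h<h_0$, they can be replaced by $\{p_1,p_N\}$-valued signals constant on the steps. So from any point of the ball, exit within a fixed time has probability bounded below. Almost surely, the trajectory is outside the ball at arbitrarily large times. ∎

**Proof of Theorem 4.** The method is classical higher-order averaging [19], as for Kapitza's pendulum. What is special to (1) is that the corrected field stays in the Rikitake family.

Replace $y$ by $y+q(t)x$. A direct substitution gives the exact equation

$$\dot Y=F_{p^*}+qG+q^2\tilde G=\bar F+qG+(q^2-1+\kappa)\tilde G,\qquad\tilde G=(0,-xz,0).$$

Here $q=O(T)$. Let $q_1=O(T^2)$ be its zero-mean primitive. Changing variables by the time-$q_1(t)$ flow of $G$ removes the term $qG$ and leaves

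$$\bar F+q_1[G,\bar F]+(q^2-1+\kappa)\tilde G+O(T^4).$$

Both oscillating coefficients have zero mean and are $O(T^2)$.

More generally, consider a field $\bar F+\sum u_i(t)V_i+O(T^4)$ with zero-mean coefficients $u_i=O(T^m)$, where $m\ge2$. Let $U_i=O(T^{m+1})$ be their zero-mean primitives. The substitution $Y\mapsto Y+\sum U_i(t)V_i(Y)$ gives $\bar F+\sum U_i[V_i,\bar F]+O(T^4)$, because the neglected products are $O(T^{2m+1})$. Two such substitutions yield $\bar F+O(T^4)$.

With $\lambda=\kappa^{1/4}$, the scaling $(x,y,z,t)\mapsto(\lambda x,\,y/\lambda,\,\lambda z,\,\lambda t)$ turns $\bar F$ into (1) with parameters $a/\lambda$ and $p^*/\lambda^3$.

Since $\bar F=F_{p^*}+O(T^2)$, the Lyapunov argument of Theorem 3(i) applies to $Y$. For a hyperbolic stable cycle, the flow of $\bar F$ halves the distance to $A_T$ in a fixed time, on a fixed neighborhood. The remainder adds $O(T^4)$ in that time. Iterating gives the last assertion. ∎

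## 4 Conclusions and further directions

The synthesis observed in [1] holds for all time under fast periodic switching. It also holds under random switching within a narrow set of values. For a wide set, fast random switching leaves every compact attractor. In all cases the randomly switched system has statistics with exponential tails, although it has no absorbing set. With the Poisson clock, these statistics belong to finitely many synthesized attractors.

Three questions remain open here.

- Finiteness is proved only for the Poisson clock.
- The thresholds $\delta$ and $P$ are not explicit, so we do not classify the particular parameter sets simulated in [1].
- The tail bounds depend on $h$. For a wide set, we do not determine where the mass of $\nu_1$ goes as $h\to0$, beyond the relation (3).

## References

1. M.-F. Danca, S. Codreanu, Finding the Rikitake's attractors by parameter switching, arXiv:1102.2164.
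2. T. Rikitake, Oscillations of a system of disk dynamos, Proc. Cambridge Philos. Soc. 54 (1958).
3. A. E. Cook, P. H. Roberts, The Rikitake two-disc dynamo system, Proc. Cambridge Philos. Soc. 68 (1970).
4. M. Barge, Invariant manifolds and the onset of reversal in the Rikitake two-disk dynamo, SIAM J. Math. Anal. 15 (1984).
5. J. Llibre, M. Messias, Global dynamics of the Rikitake system, Physica D 238 (2009).
6. Y. Mao, W. K. S. Tang, M.-F. Danca, An averaging model for chaotic system with periodic time-varying parameter, Appl. Math. Comput. 217 (2010).
7. M.-F. Danca, M. Fečkan, Note on a parameter switching method for nonlinear ODEs, arXiv:1602.02489.
8. M. Hasler, V. Belykh, I. Belykh, Dynamics of stochastically blinking systems. Part II: Asymptotic properties, SIAM J. Appl. Dyn. Syst. 12 (2013).
9. Y. Bakhtin, T. Hurth, Invariant densities for dynamical systems with random switching, Nonlinearity 25 (2012).
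10. M. Benaïm, S. Le Borgne, F. Malrieu, P.-A. Zitt, Qualitative properties of certain piecewise deterministic Markov processes, arXiv:1204.4143.
11. M. Benaïm, F. Colonius, R. Lettau, Supports of invariant measures for piecewise deterministic Markov processes, arXiv:1604.06219.
12. M. Benaïm, O. Tough, On invariant distributions of Feller Markov chains with applications to dynamical systems with random switching, arXiv:2310.17543.
13. E. Strickler, Randomly switched vector fields sharing a zero on a common invariant face, arXiv:1810.06331.
14. J. Földes, N. E. Glatt-Holtz, D. P. Herzog, Sensitivity of steady states in a degenerately-damped stochastic Lorenz system, arXiv:2009.08429.
15. J. Bedrossian, K. Liss, Stationary measures for stochastic differential equations with degenerate damping, arXiv:2206.02240.
16. D. P. Herzog, J. C. Mattingly, Phase space contraction of degenerately damped random splittings, arXiv:2404.06465.
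17. S. P. Meyn, R. L. Tweedie, State-dependent criteria for convergence of Markov chains, Ann. Appl. Probab. 4 (1994).
18. F. W. Wilson, Smoothing derivatives of functions and applications, Trans. Amer. Math. Soc. 139 (1969).
19. J. A. Sanders, F. Verhulst, J. Murdock, Averaging Methods in Nonlinear Dynamical Systems, 2nd ed., Springer, 2007.
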